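\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\bC{\mathbb C}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\cF{\mathcal F}

\title{On the least singular value of large auto-covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of the polynomial lower bound of Yao and Yuan for the least singular value of a shifted auto-covariance matrix $XAX^*-zI$, with the same hypotheses and the same exponents. The original proof linearizes the matrix and then estimates distances between columns in five separate cases. The present proof needs no linearization. It removes one row of $X$, and consists of one net argument and one small ball estimate for a quadratic form. Only the operator norm and the Hilbert--Schmidt norm of $A$ are used, so all lags are treated together, and the earlier bound of Bose and Hachem for invertible $A$ is included.
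\end{abstract}

\section{Introduction}

The eigenvalues of a large non-Hermitian random matrix $Y$ are usually studied through the singular values of its shifts $Y-zI$, following \citet{Girko1984}. This requires a proof that the least singular value of $Y-zI$ is not too small. For matrices with independent entries, such bounds were a central step towards the circular law, from \citet{Bai1997} to \citet{Tao2010}; see the survey of \citet{Bordenave2012}. They are harder to obtain when $Y$ is a quadratic function of independent variables, especially when these variables may be discrete.

The model of this paper is of that kind. Let $X=X^{(n)}$ be an $N\times n$ complex random matrix, whose law may depend on $n$, subject to the following conditions with constants $m_4,c_0>0$.
\begin{enumerate}
\item[(C1)] The entries are i.i.d., with $\bE X_{11}=0$, $\bE|X_{11}|^2=1/n$ and $\bE|X_{11}|^4\le m_4/n^2$.
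\item[(C2)] $|n\,\bE X_{11}^2|\le 1-c_0$.
\end{enumerate}
When the columns $\mathbf x_1,\ldots,\mathbf x_n$ of $X$ are viewed as a time series, its auto-covariance matrix at lag $k$, $1\le k<n$, is
\begin{equation}\label{def-Y}
Y^{(n)}=\sum_{j=1}^{n-k}\mathbf x_{j+k}\mathbf x_j^*=XA^{(n)}X^*,
\qquad
A^{(n)}=\begin{pmatrix}0&0\\ I_{n-k}&0\end{pmatrix}.
\end{equation}
The dimension and the lag grow with $n$ in such a way that
\begin{equation}\label{eq-scheme}
N/n\to\gamma_0\in(0,\infty),\qquad k/n\to\gamma_1\in[0,1).
\end{equation}

\citet{Bose2020} bounded the least singular value of $XAX^*-zI_N$ when $A$ and $A^{-1}$ have bounded norms, and found the limiting eigenvalue distribution when $A$ is the cyclic shift. Their result does not apply to the nilpotent matrix $A^{(n)}$. This case is the main result of \citet[Theorem 3.1]{Yao2022}: under (C1), (C2) and \eqref{eq-scheme}, for every $z\ne0$ and $C_0>0$ there is a constant $C$ such that, for all large $n$,
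\begin{equation}\label{eq-YY}
\bP\left(s_N(Y^{(n)}-zI_N)\le n^{-37/22},\ \|X\|\le C_0\right)\le Cn^{-1/22}.
\end{equation}
More recently, \citet{Han2026} obtained polynomial bounds for arbitrary polynomials in square i.i.d.\ matrices and their adjoints. That work assumes a bounded density and has no deterministic factor such as $A^{(n)}$, so it does not give \eqref{eq-YY}.

Both \citet{Bose2020} and \citet{Yao2022} pass to a larger matrix $H$ which is linear in $X$ and $X^*$, and adapt to $H$ the method of \citet{Vershynin2014} for symmetric matrices. The distance from every column of $H$ to the span of the others must then be estimated. For $A^{(n)}$ this leads to five cases, according to the lag and to the position of the column. The estimates involve a second net argument for minors of $H$, a comparison of the four blocks of their inverses, and a decoupling along a random set of coordinates.

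Our purpose is to prove \eqref{eq-YY} without these steps. Three observations make this possible. First, an approximate null vector of $XAX^*-zI_N$ can be shown directly to have many large coordinates. Hence $H$ is not needed, and since the rows of $X$ are exchangeable whatever $A$ is, only one distance has to be estimated. It is governed by a quadratic form $\xi^*K\xi$ in one row of $X$. Second, the same net argument shows that $K$ maps \emph{all} sparse vectors at once to vectors with many large coordinates. We can therefore freeze $K$, and choose the coordinates for the decoupling to suit it. Third, it is enough to measure the quadratic form against the operator norm of $K$, in place of its Hilbert--Schmidt norm. The normalizing factor in the distance then has a trivial bound, and a single test vector controls the size of the decoupled form.

Several ingredients are taken from earlier work. Nets of almost sparse vectors and the reduction to distances come from \citet{Litvak2005} and \citet{Rudelson2008}. Decoupling by the Cauchy--Schwarz inequality goes back to \citet{Gotze1979}, and was applied to invertibility by \citet{Costello2006}. Its combination with the structure of the inverse of a minor is due to \citet{Vershynin2014}, and the role of (C2) is the same as in \citet{Bose2020}. Our quadratic form is essentially the one which \citet{Yao2022} meet for the first $N$ columns of $H$. No lemma of these papers is assumed. Apart from elementary facts, the only result quoted in the proof of \eqref{eq-YY} is the classical Kolmogorov--Rogozin inequality for sums of independent real variables.

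Section~\ref{sec-prelim} contains a definition and two small ball estimates for linear expressions. The least singular value bound is stated and proved in Section~\ref{sec-lsv}. Section~\ref{sec-LSD} derives from it the limiting eigenvalue distribution of $Y^{(n)}$ for $k=o(n/\ln n)$, using two known results which are recalled in the appendix.

We use the following notations.
\begin{itemize}
\item $[n]=\{1,\ldots,n\}$, and $e_1,e_2,\ldots$ are the standard basis vectors. For index sets $I$ and $J$, $v_I$ is a subvector, $M_{I,J}$ is a submatrix, and $\bC^I$ is the space of vectors supported in $I$.
\item $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.
\item For $M\in\bC^{N\times N}$, the singular values are $s_1(M)\ge\cdots\ge s_N(M)$, and $\mu_M$ is the empirical distribution of the eigenvalues.
\item $\iota=\sqrt{-1}$. The letters $C$ and $c$ denote positive constants, independent of $n$, whose values may change between occurrences.
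\end{itemize}

\section{Preliminaries}\label{sec-prelim}

We say that a random matrix or vector of any size satisfies (C1) or (C2) if its entries do, with the same normalization by $n$. Both conditions are invariant under complex conjugation.

\subsection{Sparse vectors and spread vectors}

Let $\delta\in(0,1)$ and $m=\lceil\delta n\rceil$. The value of $\delta$ will be fixed in Lemma~\ref{Lemma-spread}.

\begin{definition}
A vector is \emph{sparse} if it has at most $m$ non-zero coordinates. A vector $v$ is \emph{spread} if the set
\[
L(v)=\left\{j:\ |v_j|\ge\delta\|v\|/\sqrt n\right\}
\]
has at least $2m$ elements.
\end{definition}

We shall use the usual volume bound for nets: for $R\ge1$, a subset of a ball of radius $R$ in a complex space of dimension at most $d$ contains a $\delta$-net with at most $(3R/\delta)^{2d}$ points.

\subsection{Small ball probability}

For a random variable or vector $\zeta$, put $\cS(\zeta,r)=\sup_a\bP(\|\zeta-a\|\le r)$. If $\zeta$ is a centered complex variable with $\bE|\zeta|^2\ge\sigma^2>0$ and $\bE|\zeta|^4\le\kappa$, then
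\begin{equation}\label{eq-PZ}
\cS(\zeta,\sigma/2)\le 1-\frac{\sigma^4}{32\kappa}.
\end{equation}
This is the Paley--Zygmund inequality for $|\zeta-a|^2$, which has mean at least $\sigma^2+|a|^2$ and second moment at most $8(\kappa+|a|^4)$.

The next statement is the Kolmogorov--Rogozin inequality.

\begin{lemma}[\citealp{Rogozin1961}; see also \citealp{Esseen1966}]\label{Lemma-KR}
There is an absolute constant $C$ such that, for independent real variables $\zeta_1,\ldots,\zeta_p$ and $0<\ell\le r$,
\[
\cS\Big(\sum_j\zeta_j,\,r\Big)\le\frac{Cr}{\ell}\Big(\sum_j\big(1-\cS(\zeta_j,\ell)\big)\Big)^{-1/2}.
\]
\end{lemma}

Condition (C2) enters the proof of \eqref{eq-YY} only through the following consequence.

\begin{lemma}\label{Lemma-linear}
Let the vector $\xi$ satisfy (C1) and (C2), and let $\rho>0$. Let $a_j,b_j$ be complex numbers such that $\max(|a_j|,|b_j|)\ge\rho$ for at least $m$ indices $j$. Then, for $\epsilon\ge n^{-1/2}$,
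\[
\cS\Big(\sum_j\big(a_j\bar\xi_j+b_j\xi_j\big),\ \epsilon\rho\Big)\le C\epsilon,
\]
where $C$ depends only on $m_4$, $c_0$ and $\delta$.
\end{lemma}

\begin{proof}
The real and imaginary parts of the sum have the form $\sum_j\Re(g_j\xi_j)$, with $g_j=b_j+\bar a_j$ and $g_j=-\iota(b_j-\bar a_j)$ respectively. Since $|b_j+\bar a_j|+|b_j-\bar a_j|\ge2\max(|a_j|,|b_j|)$, one of the two parts has $|g_j|\ge\rho$ for at least $m/2$ indices. For $|\theta|=1$,
\[
n\,\bE\big(\Re(\theta\xi_j)\big)^2=\tfrac12\big(1+\Re(\theta^2n\,\bE\xi_j^2)\big)\ge c_0/2 .
\]
So \eqref{eq-PZ} gives $\cS(\Re(g_j\xi_j),c\rho/\sqrt n)\le1-c$ for these indices, with some $c\in(0,1)$. Apply Lemma~\ref{Lemma-KR} to that part, with $\ell=c\rho/\sqrt n$ and $r=\epsilon\rho$.
\end{proof}

The net argument requires an exponential bound for a single vector. It is a version of the standard tensorization argument.

\begin{lemma}\label{Lemma-vector}
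Let $\alpha\in(0,1)$, let $V\in\bC^{p\times q}$ satisfy (C1) with $p\le n/\alpha$, and let $h\in\bC^q$ be a deterministic unit vector. Let $T$ be a deterministic matrix with $p$ columns, such that $\|T\|\le1$ and $\|T\|_{HS}^2\ge\alpha n/2$. Then
\[
\cS(TVh,c_1)\le e^{-c_1n},
\]
where $c_1>0$ depends only on $\alpha$ and $m_4$.
\end{lemma}

\begin{proof}
The coordinates of $\zeta=\sqrt n\,Vh$ are independent and centered, with variance $1$ and fourth moment at most $m_4+3$. Put $\phi(T)=\sup_a\bE\exp(-\|T\zeta-a\|^2)\le1$. As long as $\|T\|_{HS}^2\ge\alpha n/4$, some column $t=Te_j$ has norm at least $\alpha/2$. If $\Pi$ is the orthogonal projection onto $t^\perp$, then
\[
\|T\zeta-a\|^2=\|\Pi T\zeta-\Pi a\|^2+\|t\|^2|\zeta_j-w|^2,
\]
where neither $\Pi T\zeta$ nor $w$ depends on $\zeta_j$. Integrating in $\zeta_j$ first and using \eqref{eq-PZ}, we get $\phi(T)\le e^{-c}\phi(\Pi T)$. Since $\|\Pi T\|\le1$ and $\|\Pi T\|_{HS}^2\ge\|T\|_{HS}^2-1$, this step can be made at least $\alpha n/4$ times, so $\phi(T)\le e^{-c\alpha n/4}$. By Markov's inequality, $\cS(TVh,c_1)\le e^{c_1^2n}\phi(T)$, and it remains to take $c_1$ small.
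\end{proof}

\section{Least singular value estimation}\label{sec-lsv}

In this section $A$ is any deterministic $n\times n$ matrix such that the following condition holds with a constant $\alpha\in(0,1)$.
\begin{enumerate}
\item[(C3)] $\|A\|\le1$, \ $\|A\|_{HS}^2\ge\alpha n$, \ and \ $\alpha n+1\le N\le n/\alpha$.
\end{enumerate}
Since $\|A^{(n)}\|=1$ and $\|A^{(n)}\|_{HS}^2=n-k$, the scheme \eqref{eq-scheme} implies (C3) for $A=A^{(n)}$ and all large $n$, with $\alpha=\frac12\min(\gamma_0,\gamma_0^{-1},1-\gamma_1)$.

\begin{theorem}\label{Thm-lsv}
Suppose that (C1), (C2) and (C3) are satisfied, and let $z\ne0$ and $C_0>0$. There is a constant $C$, depending only on $m_4,c_0,\alpha,|z|$ and $C_0$, such that for every $\epsilon\ge n^{-1/2}$,
\begin{equation}\label{eq-main}
\bP\left(s_N(XAX^*-zI_N)\le\epsilon^2n^{-3/2},\ \|X\|\le C_0\right)\le C\sqrt\epsilon .
\end{equation}
In particular, the choice $A=A^{(n)}$ and $\epsilon=n^{-1/11}$ gives \eqref{eq-YY}.
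\end{theorem}

\noindent\underline{Outline of the proof}:\quad
We remove the first row $\xi^*$ of $X$ and build a matrix $K$ from the other rows. Section~\ref{sub-spread} shows that approximate solutions of certain linear equations are spread. This is applied to a singular vector in Section~\ref{sub-row}, which reduces the theorem to a small ball estimate for $\xi^*K\xi$. It is applied to $K$ and $K^*$ in Section~\ref{sub-quadratic}, where that estimate is obtained by decoupling.

\bigskip
All constants below depend only on the five parameters named in the theorem. By enlarging $C$, we may assume that $\epsilon\le1$ and that $n$ is large. Write
\[
X=\begin{pmatrix}\xi^*\\ W\end{pmatrix},\qquad M=zI_N-XAX^*,
\]
where $\xi\in\bC^n$ and $W\in\bC^{(N-1)\times n}$ are independent. Only countably many numbers are eigenvalues of $AW^*W$ with positive probability, since they are atoms of $\bE\mu_{AW^*W}$. We move $z$ by at most $\epsilon^2n^{-3/2}$, keeping $|z|$ fixed, so as to avoid them. It is then enough to bound the probability of
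\[
\cE=\left\{s_N(M)\le2\epsilon^2n^{-3/2},\ \|X\|\le C_0\right\},
\]
and the matrix
\[
K=(zI_n-AW^*W)^{-1}A
\]
is defined almost surely. Since $A(zI_n-W^*WA)=(zI_n-AW^*W)A$, it satisfies both
\begin{equation}\label{eq-K}
(zI_n-AW^*W)K=A\qquad\text{and}\qquad(\bar zI_n-A^*W^*W)K^*=A^*.
\end{equation}
For a constant $C_1$ chosen in Section~\ref{sub-row}, let
\[
\cF=\left\{|1-\xi^*K\xi|\le C_1\epsilon^2(1+\|K\|)/n,\ \|W\|\le C_0\right\}.
\]
As $e^{-cn}\le C\sqrt\epsilon$, the theorem follows from the two estimates
\begin{equation}\label{eq-row}
\bP(\cE)\le C\,\bP(\cF)+e^{-cn}
\end{equation}
and
\begin{equation}\label{eq-quadratic}
\bP(\cF)\le C\sqrt\epsilon .
\end{equation}

\subsection{Approximate solutions are spread}\label{sub-spread}

The matrix $M^*$ and the two matrices in parentheses in \eqref{eq-K} have a common form, so one lemma serves for all three.

\begin{lemma}\label{Lemma-spread}
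There are $\delta,c>0$, depending only on $m_4,\alpha,|z|$ and $C_0$, such that the following holds for large $n$. Let $V\in\bC^{p\times q}$ satisfy (C1), with $p,q\le n/\alpha$. Let $P\in\bC^{p\times p}$ and $Q\in\bC^{q\times q}$ be deterministic, with $\|P\|,\|Q\|\le1$ and $\|P\|_{HS}^2,\|Q\|_{HS}^2\ge\alpha n$. Put
\[
B=zI_p-PVQV^*.
\]
Then, outside an event of probability at most $e^{-cn}$, the bound $\|V\|\le C_0$ implies that for all $v,\eta\in\bC^p$,
\begin{equation}\label{eq-spread}
\eta\ \text{is sparse and}\ \|Bv-P\eta\|\le\delta\|v\|\quad\Longrightarrow\quad v\ \text{is spread}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_1$ be as in Lemma~\ref{Lemma-vector}, and let $R=1+|z|+C_0^2$. Choose $\delta\le\alpha/7$ so small that
\[
5R\delta/\sqrt\alpha\le c_1^2\qquad\text{and}\qquad 30\,\delta\ln\frac{3R}{\alpha\delta}\le\frac{c_1}2 .
\]
For large $n$ we have $m\le2\delta n$ and $3m\le\alpha n/2\le p$. In particular, the zero vector is spread.

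\medskip\noindent\textbf{Step (a).}
Fix a set $I\subset[p]$ with $|I|=3m$, a unit vector $v_0\in\bC^I$ and a vector $a\in\bC^p$. The vector $h=QV^*v_0$ depends only on the rows of $V$ indexed by $I$, and $\bP(\|h\|\le c_1)\le e^{-c_1n}$ by Lemma~\ref{Lemma-vector}. Condition on these rows, and suppose that $\|h\|>c_1$. Then
\[
Bv_0-a=a'-P_{[p],I^c}\,V_{I^c,[q]}\,h
\]
with a fixed vector $a'$, and $\|P_{[p],I^c}\|_{HS}^2\ge\alpha n-3m\ge\alpha n/2$. A second use of Lemma~\ref{Lemma-vector}, with the unit vector $h/\|h\|$, gives altogether
\begin{equation}\label{eq-fixed}
\bP\left(\|Bv_0-a\|\le c_1^2\right)\le2e^{-c_1n}.
\end{equation}

\medskip\noindent\textbf{Step (b).}
For each such $I$, let $v_0$ range over a $\delta$-net of the unit sphere of $\bC^I$, and let $a$ range over a $\delta$-net of the ball of radius $R$ about the origin in the subspace $P\bC^I$. The nets can be chosen so that the number of triples $(I,v_0,a)$ is at most
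\[
\binom p{3m}\Big(\frac{3R}\delta\Big)^{12m}\le\Big(\frac{3R}{\alpha\delta}\Big)^{15m}\le e^{c_1n/2}.
\]

Suppose that $\|V\|\le C_0$ and that \eqref{eq-spread} fails for some $v$ and $\eta$. By scaling, let $\|v\|=1$. Since $|L(v)|<2m$, some set $I$ of size $3m$ contains both $L(v)$ and the support of $\eta$. Then $\|v_{I^c}\|\le\delta/\sqrt\alpha$, so $v$ is within $2\delta/\sqrt\alpha$ of the unit sphere of $\bC^I$. Moreover, $P\eta\in P\bC^I$ and $\|P\eta\|\le\|B\|+\delta\le R$. Hence one of the triples satisfies $\|v-v_0\|\le3\delta/\sqrt\alpha$ and $\|P\eta-a\|\le\delta$, and therefore
\[
\|Bv_0-a\|\le3R\delta/\sqrt\alpha+2\delta\le c_1^2 .
\]
By \eqref{eq-fixed} and the union bound, this has probability at most $2e^{-c_1n/2}$.
\end{proof}

From now on, $\delta$ has the value given by this lemma.

\subsection{Estimate \texorpdfstring{\eqref{eq-row}}{(3.3)}: reduction to one row}\label{sub-row}

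Let $d_i$ be the distance from the $i$-th row of $M$ to the span of the other rows. Let $u$ be a unit vector with $\|M^*u\|=s_N(M)$. Since $u^*M$ is a combination of the rows with coefficients $\bar u_i$, we have $|u_i|d_i\le s_N(M)$ for all $i$.

Apply Lemma~\ref{Lemma-spread} to $M^*=\bar zI_N-XA^*X^*$, with $(P,V,Q)=(I_N,X,A^*)$ and $\eta=0$. On $\cE$, outside an event of probability at most $e^{-cn}$, the vector $u$ is spread, and so $d_i\le2\epsilon^2/(\delta n)$ for at least $2m$ indices $i$. Permuting the rows of $X$ conjugates $M$ by a permutation matrix, so the pairs $(d_i,\|X\|)$ all have the same law. Markov's inequality gives
\begin{equation}\label{eq-d1}
\bP(\cE)\le e^{-cn}+\frac N{2m}\,\bP\Big(d_1\le\frac{2\epsilon^2}{\delta n},\ \|X\|\le C_0\Big).
\end{equation}

Now consider the vector $v=\binom{1}{WK\xi}\in\bC^N$. By \eqref{eq-K}, $AX^*v=(A+AW^*WK)\xi=zK\xi$, and therefore
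\[
Mv=zv-zXK\xi=z(1-\xi^*K\xi)\,e_1 .
\]
Thus all rows of $M$ except the first annihilate $v$. It follows that, when $\|X\|\le C_0$,
\[
|z|\,|1-\xi^*K\xi|\le d_1\|v\|\le d_1\big(1+C_0^2\|K\|\big).
\]
So the event on the right of \eqref{eq-d1} is contained in $\cF$ if $C_1=2(1+C_0^2)/(\delta|z|)$. Since $N/m\le1/(\alpha\delta)$, this proves \eqref{eq-row}.

\subsection{Estimate \texorpdfstring{\eqref{eq-quadratic}}{(3.4)}: the quadratic form}\label{sub-quadratic}

We first treat a deterministic matrix.

\begin{lemma}\label{Lemma-quadratic}
Let $K\in\bC^{n\times n}$ be a deterministic matrix which maps every sparse vector to a spread vector. Let $r$ be a unit vector such that $y=K^*r$ is non-zero and spread. Then, for every $\epsilon\ge n^{-1/2}$,
\[
\cS\left(\xi^*K\xi,\ \tau\right)\le C\sqrt\epsilon,\qquad\text{where }\ \tau=\frac{\delta^2\epsilon^2\|y\|}{2n}.
\]
\end{lemma}

\begin{proof}
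Choose $J\subset L(y)$ with $|J|=m$. Let $\xi'$ be obtained from $\xi$ by replacing the coordinates in $J$ with independent copies. The vector $\eta=\xi-\xi'$ is supported in $J$, and
\[
\Delta:=\xi^*K\xi-(\xi')^*K\xi'
=\sum_{j\notin J}\Big((K\eta)_j\,\bar\xi_j+\overline{(K^*\eta)_j}\,\xi_j\Big)+w,
\]
where $w$ depends only on $\xi_J$ and $\xi'_J$. Given $\xi_{J^c}$, the vectors $\xi$ and $\xi'$ are independent and have the same law. By the Cauchy--Schwarz inequality, for every $a\in\bC$,
\[
\bP\big(|\xi^*K\xi-a|\le\tau\big)^2
\le\bE\Big[\bP\big(|\xi^*K\xi-a|\le\tau\mid\xi_{J^c}\big)^2\Big]
\le\bP\big(|\Delta|\le2\tau\big).
\]

We have $\|K\eta\|\ge|r^*K\eta|=|\sum_{j\in J}\bar y_j(\xi_j-\xi_j')|$. Lemma~\ref{Lemma-linear}, applied conditionally on $\xi'_J$ with $\rho=\delta\|y\|/\sqrt n$, shows that
\begin{equation}\label{eq-Keta}
\|K\eta\|>\epsilon\delta\|y\|/\sqrt n
\end{equation}
with probability at least $1-C\epsilon$. Condition on values of $\xi_J$ and $\xi'_J$ for which \eqref{eq-Keta} holds. Since $\eta$ is sparse, $K\eta$ is spread. So at least $m$ indices $j\notin J$ satisfy
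\[
|(K\eta)_j|\ge\delta\|K\eta\|/\sqrt n\ge2\tau/\epsilon .
\]
By Lemma~\ref{Lemma-linear} with $\rho=2\tau/\epsilon$, the conditional probability of $|\Delta|\le2\tau$ is at most $C\epsilon$. Hence $\bP(|\Delta|\le2\tau)\le C\epsilon$, and the lemma follows.
\end{proof}

We return to the random matrix $K$. Apply Lemma~\ref{Lemma-spread} to the two matrices in parentheses in \eqref{eq-K}, with $V=W^*$, $Q=I_{N-1}$, and $P=A$ or $P=A^*$. At a cost of $2e^{-cn}$ in probability, we may fix $W$ such that $\|W\|\le C_0$ and \eqref{eq-spread} holds for both. By \eqref{eq-K}, both $K$ and $K^*$ then map sparse vectors to spread vectors. We claim that there is a unit vector $r$ such that
\begin{equation}\label{eq-y}
y=K^*r\ \text{ is spread}\qquad\text{and}\qquad\|y\|\ge c\,(1+\|K\|).
\end{equation}

If $\|K\|\ge1/\delta$, choose $r$ with $\|y\|=\|K\|$. Then
\[
\|(\bar zI_n-A^*W^*W)y\|=\|A^*r\|\le1\le\delta\|y\|,
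\]
so $y$ is spread by \eqref{eq-spread} with $\eta=0$. If $\|K\|<1/\delta$, use (C3) to choose $r=e_j$ with $\|A^*e_j\|\ge\sqrt\alpha$. Then $y$ is spread because $e_j$ is sparse, and \eqref{eq-K} gives $\|y\|\ge\sqrt\alpha/(|z|+C_0^2)$. This proves \eqref{eq-y}.

By \eqref{eq-y}, the event $\cF$ implies that $|1-\xi^*K\xi|\le\delta^2(C_2\epsilon)^2\|y\|/(2n)$ for a constant $C_2\ge1$. Since $\xi$ is independent of $W$, Lemma~\ref{Lemma-quadratic}, with $C_2\epsilon$ in place of $\epsilon$, gives $\bP(\cF)\le C\sqrt\epsilon+2e^{-cn}$. This yields \eqref{eq-quadratic} and completes the proof of Theorem~\ref{Thm-lsv}. \qed

\begin{remark}
For $t>0$, the choice $\epsilon=\max(n^{3/4}t^{1/2},n^{-1/2})$ in \eqref{eq-main} gives
\[
\bP\left(s_N(XAX^*-zI_N)\le t,\ \|X\|\le C_0\right)\le C\big(n^{3/8}t^{1/4}+n^{-1/4}\big)\le C\big(nt^{1/2}+n^{-1/4}\big).
\]
If $A$ and $A^{-1}$ have bounded norms, a constant multiple of $A$ satisfies the norm conditions in (C3). So Theorem~\ref{Thm-lsv} also contains Theorem~1 of \citet{Bose2020}.
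\end{remark}

\section{Limiting eigenvalue distribution}\label{sec-LSD}

Let $\Gamma$ be the cyclic shift on $\bC^n$, given by $\Gamma e_j=e_{j+1}$ for $j<n$ and $\Gamma e_n=e_1$. Under (C1), (C2) and $N/n\to\gamma_0$, Theorem~2 of \citet{Bose2020} states that $\mu_{X\Gamma X^*}$ converges weakly in probability to an explicit rotation invariant probability measure $\mu^{(\gamma_0)}$, which depends only on $\gamma_0$. \citet[Theorems 4.1 and 4.2]{Yao2022} used \eqref{eq-YY} to transfer this limit to $Y^{(n)}$. We include this application for completeness. The reordering of the columns and the low rank comparison below are theirs, and the replacement principle lets us treat $k=1$ and $k>1$ together. Their Theorem~4.3, for $k\ge n/2$, combines \eqref{eq-YY} with a separate resolvent computation, which we do not revisit.

\begin{theorem}
Suppose that (C1), (C2) and \eqref{eq-scheme} are satisfied, and that $k=o(n/\ln n)$. Then $\mu_{Y^{(n)}}\to\mu^{(\gamma_0)}$ weakly in probability.
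\end{theorem}

\begin{proof}
List $[n]$ one residue class modulo $k$ after another, each class in increasing order. Let $\pi$ be the cycle which sends each entry of the list to the next one, and the last to the first. Then $\pi(j)=j+k$ for $j\le n-k$, so the permutation matrix $\widetilde A$ of $\pi$ differs from $A^{(n)}$ in only $k$ columns. Since $\widetilde A$ is conjugate to $\Gamma$ by a permutation matrix, $\widetilde Y=X\widetilde AX^*$ has the same law as $X\Gamma X^*$.

Fix $z\ne0$, and put $M=Y^{(n)}-zI_N$ and $\widetilde M=\widetilde Y-zI_N$. Theorem~\ref{Thm-lsv} with $\epsilon=n^{-1/2}$ applies to both. With probability at least $1-Cn^{-1/4}-\bP(\|X\|>C_0)$, all their singular values lie in $[n^{-5/2},|z|+C_0^2]$. Since $M-\widetilde M$ has rank at most $k$, Weyl's inequalities give $s_{i+k}(M)\le s_i(\widetilde M)$ and $s_{i+k}(\widetilde M)\le s_i(M)$ for $i\le N-k$. On the above event, therefore,
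\[
\frac1N\Big|\ln|\det M|-\ln|\det\widetilde M|\Big|\le\frac kN\ln\Big(n^{5/2}\big(|z|+C_0^2\big)\Big)\longrightarrow0 .
\]
Lemma~\ref{Lemma-Latala}, applied to the real and imaginary parts of $X$, shows that $\sup_n\bE\|X\|<\infty$. Letting $n\to\infty$ and then $C_0\to\infty$, we obtain condition (ii) of Lemma~\ref{Lemma-replacement} for $Y^{(n)}$ and $\widetilde Y$. Condition (i) holds because both matrices have norm at most $\|X\|^2$. Hence $\mu_{Y^{(n)}}\to\mu^{(\gamma_0)}$ vaguely in probability. As the limit is a probability measure, the convergence is weak.
\end{proof}

\appendix
\section{Lemmas used in Section~\ref{sec-LSD}}

\begin{lemma}[{\citealp[Theorem 2.1]{Tao2010}}]\label{Lemma-replacement}
Let $F_n$ and $G_n$ be random $N\times N$ complex matrices, with $N=N(n)\to\infty$. Suppose that
\begin{enumerate}
\item[(i)] $N^{-1}\big(\|F_n\|_{HS}^2+\|G_n\|_{HS}^2\big)$ is bounded in probability;
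\item[(ii)] for almost every $z\in\bC$, $N^{-1}\big(\ln|\det(F_n-zI_N)|-\ln|\det(G_n-zI_N)|\big)\to0$ in probability.
\end{enumerate}
Then $\int f\,d\mu_{F_n}-\int f\,d\mu_{G_n}\to0$ in probability for every continuous, compactly supported $f$.
\end{lemma}

The reference takes $N=n$. The version above follows by passing to subsequences along which $N$ is strictly increasing, and using zero matrices in the missing dimensions.

\begin{lemma}[\citealp{Latala2005}]\label{Lemma-Latala}
There is an absolute constant $C$ such that every matrix $V$ with independent centered real entries satisfies
\[
\bE\|V\|\le C\bigg(\max_i\Big(\sum_j\bE V_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\bE V_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\bE V_{ij}^4\Big)^{1/4}\bigg).
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem[Bai(1997)]{Bai1997}
Z.~D. Bai. Circular law. \emph{Ann. Probab.}, 25:494--529, 1997.

\bibitem[Bordenave and Chafa\"i(2012)]{Bordenave2012}
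C.~Bordenave and D.~Chafa\"i. Around the circular law. \emph{Probab. Surv.}, 9:1--89, 2012.

\bibitem[Bose and Hachem(2020)]{Bose2020}
A.~Bose and W.~Hachem. Smallest singular value and limit eigenvalue distribution of a class of non-Hermitian random matrices with statistical application. \emph{J. Multivariate Anal.}, 178:104623, 2020. Theorem numbers refer to arXiv:1812.07237.

\bibitem[Costello et~al.(2006)]{Costello2006}
K.~Costello, T.~Tao and V.~Vu. Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.}, 135:395--413, 2006.

\bibitem[Esseen(1966)]{Esseen1966}
C.-G. Esseen. On the Kolmogorov--Rogozin inequality for the concentration function. \emph{Z. Wahrsch. Verw. Gebiete}, 5:210--216, 1966.

\bibitem[Girko(1984)]{Girko1984}
V.~L. Girko. The circular law. \emph{Teor. Veroyatnost. i Primenen.}, 29:669--679, 1984.

\bibitem[G\"otze(1979)]{Gotze1979}
F.~G\"otze. Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete}, 50:333--355, 1979.

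\bibitem[Han(2026)]{Han2026}
Y.~Han. Universality of Brown measure convergence for non-Gaussian matrix polynomials with adjoints. arXiv:2611.20657, 2026.

\bibitem[Lata{\l}a(2005)]{Latala2005}
R.~Lata{\l}a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.}, 133:1273--1282, 2005.

\bibitem[Litvak et~al.(2005)]{Litvak2005}
A.~E. Litvak, A.~Pajor, M.~Rudelson and N.~Tomczak-Jaegermann. Smallest singular value of random matrices and geometry of random polytopes. \emph{Adv. Math.}, 195:491--523, 2005.

\bibitem[Rogozin(1961)]{Rogozin1961}
B.~A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.}, 6:94--97, 1961.

\bibitem[Rudelson and Vershynin(2008)]{Rudelson2008}
M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.}, 218:600--633, 2008.

\bibitem[Tao and Vu(2010)]{Tao2010}
T.~Tao and V.~Vu. Random matrices: universality of ESDs and the circular law. With an appendix by M.~Krishnapur. \emph{Ann. Probab.}, 38:2023--2065, 2010.

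\bibitem[Vershynin(2014)]{Vershynin2014}
R.~Vershynin. Invertibility of symmetric random matrices. \emph{Random Structures Algorithms}, 44:135--182, 2014.

\bibitem[Yao and Yuan(2022)]{Yao2022}
J.~Yao and W.~Yuan. On eigenvalue distributions of large autocovariance matrices. \emph{Ann. Appl. Probab.}, 32:3450--3491, 2022. Theorem numbers refer to arXiv:2011.09165.

\end{thebibliography}

\end{document}
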